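\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\sS}{\mathsf S}
\newcommand{\sC}{\mathsf C}
\newcommand{\cP}{\mathcal P}

\title{Exact local spectral thresholds for loose and tight Hamilton cycles in all uniformities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For a $k$-uniform hypergraph $H$ on $n$ vertices, let $\sigma(H)$ be the least spectral radius of the link graph of a set of $k-2$ vertices. For $k=3$, Liu found the exact bounds on $\sigma(H)$ that force loose and tight Hamilton cycles. We solve both problems for every $k\ge4$ and all large admissible $n$. The tight threshold is $2n/3+O(1)$. It depends only on $n-k$ and has three forms, according to $n-k$ modulo three. The loose threshold is determined exactly for Hamilton $\ell$-cycles with any $\ell<k/2$. We also find the asymptotic threshold whenever $k-\ell$ does not divide $k$. For tight cycles, we show that a missing layer of edges is the only obstruction, and we construct two disjoint paths across this layer by following it through the links of exceptional sets.
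\end{abstract}

\section{Introduction}

Let $H$ be a $k$-uniform hypergraph, or $k$-graph, on $n$ vertices. The link $L(S)=L_H(S)$ of a set $S$ of $k-2$ vertices is the graph on the other $N=n-k+2$ vertices in which $xy$ is an edge when $S\cup\{x,y\}\in E(H)$. With $\rho$ denoting the adjacency spectral radius, put $\sigma(H)=\min_S\rho(L(S))$. An $\ell$-cycle has cyclically ordered vertices, its edges are intervals of $k$ vertices, and consecutive edges share exactly $\ell$ vertices. Paths are defined in the same way. We call a cycle loose if $1\le\ell<k/2$ and tight if $\ell=k-1$. A Hamilton $\ell$-cycle uses all vertices, which requires $k-\ell$ to divide $n$.

The number of edges in the links has been studied extensively. For loose cycles, the exact minimum $(k-2)$-degree threshold is due to Han and Zhao~\cite{HZloose} for $k=3$ and to Bastos, Mota, Schacht, Schnitzer and Schulenburg~\cite{Bastos} for $k\ge4$. Lang and Sanhueza-Matamala~\cite{LSloose} found the asymptotic threshold whenever $k-\ell\nmid k$. For tight cycles the asymptotic threshold is $\frac59\binom n2$, by~\cite{Reiher} for $k=3$ and by~\cite{LSdegree,Polcyn} in general. See~\cite{LWZZ} for recent progress on other degree types.

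Conditions on $\sigma(H)$ were considered for perfect matchings in $3$-graphs by Lin, Lu, Yuan and Zhao~\cite{LLYZ}, and Liu and O~\cite{LiuO} made their bound exact. Liu~\cite{Liu} then determined the exact thresholds for loose and tight Hamilton cycles in $3$-graphs. We know of no earlier result for $k\ge4$, even an asymptotic one. Here we extend both theorems of~\cite{Liu} to all uniformities.

Let $I_p$ be the edgeless graph of order $p$, let $\vee$ denote the join, and define
\[
\sS_p=\rho(K_p\vee I_{N-p}),\qquad \sC_p=\rho\bigl(K_1\vee(K_p\cup K_{N-p-1})\bigr),
\]
\[
\nu(k,\ell)=\frac1{\lceil k/(k-\ell)\rceil(k-\ell)},\qquad f(\nu)=\frac{\nu+\sqrt{4\nu-3\nu^2}}2 .
\]
For $\ell<k/2$, put $a=\lceil n/(2k-2\ell)\rceil-1$ and
\[
\tau=\begin{cases}\rho\bigl(K_a\vee(K_2\cup I_{N-a-2})\bigr),&\ell=1\text{ and }2(k-1)\mid n,\\ \sS_a,&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{thm:loose}
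Let $k\ge4$ and $1\le\ell<k/2$, and let $n$ be a sufficiently large multiple of $k-\ell$. Every $n$-vertex $k$-graph $H$ with $\sigma(H)>\tau$ has a Hamilton $\ell$-cycle, and $\tau$ cannot be lowered.
\end{theorem}

For tight cycles, put $m=\lfloor(N+1)/3\rfloor$ and
\[
T=\min\{\sS_m,\sC_m\}=\begin{cases}
\rho\bigl(K_1\vee(K_m\cup K_{2m-2})\bigr),&N=3m-1,\\
\rho\bigl(K_1\vee(K_m\cup K_{2m-1})\bigr),&N=3m,\\
\rho(K_m\vee I_{2m+1}),&N=3m+1.
\end{cases}
\]

\begin{theorem}\label{thm:tight}
Let $k\ge4$ and let $n$ be sufficiently large. Every $n$-vertex $k$-graph $H$ with $\sigma(H)>T$ has a tight Hamilton cycle, and $T$ cannot be lowered.
\end{theorem}

Between these two ranges we obtain an asymptotic result.

\begin{theorem}\label{thm:asym}
Let $k\ge4$, $1\le\ell\le k-2$ and $k-\ell\nmid k$. For $n$ divisible by $k-\ell$, the maximum of $\sigma(H)$ over $n$-vertex $k$-graphs without a Hamilton $\ell$-cycle is $(f(\nu(k,\ell))+o(1))n$ if $\ell\le k-3$, and $(1/2+o(1))n$ if $\ell=k-2$.
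\end{theorem}

The lower bounds use the space barrier~\cite{KMO,Bastos} and the constructions of Han and Zhao~\cite{HZforbid}. In the tight case we add one vertex with a complete link, as Liu does for $k=3$.

\begin{proposition}\label{prop:sharp}
The bounds in Theorems~\ref{thm:loose}--\ref{thm:asym} are attained by $k$-graphs without the respective Hamilton cycle.
\end{proposition}
\begin{proof}
Let $\nu=\nu(k,\ell)$ and $|X|=\lceil\nu n\rceil-1$, and take all $k$-sets meeting $X$. A Hamilton $\ell$-cycle has $n/(k-\ell)$ edges and maximum degree $\lceil k/(k-\ell)\rceil$, so one of its edges avoids $X$. Here $\sigma=\sS_{|X|}=f(\nu)n+O(1)$, and $|X|=a$ if $\ell<k/2$. If $\ell=1$ and $2(k-1)\mid n$, then at least two edges of the cycle avoid $X$, and they share at most one vertex. We may then add all $k$-sets through a fixed pair outside $X$, which raises $\sigma$ to $\tau$.

For $\ell=k-2$ with $k$ odd, split the vertices into halves and take the $k$-sets with at most $(k-3)/2$ vertices in one half. Then $\sigma\ge n/2-k$. Consecutive edges of a $(k-2)$-cycle have their minority in the same half. This is impossible for a Hamilton cycle, since every vertex lies in at least $(k-1)/2$ of its $n/2$ edges.

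For tight cycles, let $j=\lceil k/3\rceil$ and $V=\{h\}\cup X\cup Y$ with $|X|=m+j-1$. Take all $k$-sets except those that avoid $h$ and have exactly $j$ vertices in $X$. If $h\notin S$ and $|S\cap X|$ equals $j$, $j-1$ or $j-2$, then $L(S)$ is $K_m\vee I_{N-m}$, $K_1\vee(K_m\cup K_{N-m-1})$ or $K_{N-m-1}\vee I_{m+1}$, respectively. The third graph contains the first, and all other links are complete, so $\sigma=T$. Removing $h$ from a tight Hamilton cycle leaves a path whose edges all have more than $j$ vertices in $X$, or all have fewer. Thus $|X|\ge(j+1)n/k-O(1)$ or $|X|\le(j-1)n/k+O(1)$. Both contradict $|X|=n/3+O(1)$.
\end{proof}

\begin{remark}
For $k=3$, the formula for $T$ agrees with Liu's threshold only when $3\mid n$ and $9\nmid n$. In the other cases two further barriers give larger values. For $k\ge4$ a single construction is extremal, and the dependence modulo nine disappears.
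\end{remark}

\begin{remark}
Theorems~\ref{thm:loose} and~\ref{thm:tight} do not follow from the degree theorems. In a complete $k$-graph, replace one link by a clique of order $cn$. Then $\sigma\approx cn$, while the relative minimum $(k-2)$-degree is about $c^2$. Now $(2/3)^2<5/9$, and $f(\nu)^2$ is below the loose degree threshold $1-(1-\nu)^2$.
\end{remark}

We do not determine the exact thresholds for $k/2\le\ell\le k-2$. When $k-\ell$ divides $k$ in this range, the asymptotic value also remains open.

Like~\cite{Liu}, we combine a stability argument with an exact analysis near a barrier. Crossings, vertex roles and the two kinds of weak pairs in Section~\ref{sec:layer} come from~\cite[Section~6]{Liu}. Two difficulties are new for $k\ge4$. First, there may be several missing layers, belonging to different partitions. We show that all of them arise from one tripartition and that only three positions of a layer matter. Second, a crossing in a $3$-uniform link need not extend to a path in $H$, because its vertices must also share edges with other, possibly exceptional, sets. Lemmas~\ref{lem:extend}--\ref{lem:lower} provide this extension. We also need sharper bounds than those proved near the missing layer in~\cite{Liu} when $N\not\equiv2\pmod3$.

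Section~\ref{sec:tools} contains the common tools, and Section~\ref{sec:loose} proves Theorems~\ref{thm:loose} and~\ref{thm:asym}. Section~\ref{sec:stability} reduces Theorem~\ref{thm:tight} to the case of a missing layer, which is settled in Section~\ref{sec:layer}.

\section{Spectral estimates, rooted sampling and completion}\label{sec:tools}

Fix $k\ge4$. We argue with sequences of hypergraphs whose order tends to infinity. To avoid passing repeatedly to subsequences, we take all limits along a fixed nonprincipal ultrafilter, and assertions are meant to hold on a set of indices in this ultrafilter. Vertices and sets may depend on the index. Thus a nonnegative quantity is either $o(1)$ or $\Omega(1)$. An estimate proved for an arbitrary vertex or set is uniform, since it applies to the worst one.

``Almost all'' means all but a proportion $o(1)$. We write $X\approx X'$ if $|X\triangle X'|=o(n)$. Two graphs are \emph{close} if they differ in $o(n^2)$ edges; their radii then differ by $o(n)$, because $\rho^2\le2e$. We abbreviate $S\cup\{v\}$ to $S+v$ and $S\setminus\{v\}$ to $S-v$.

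Given a partition $V=X\cup Y$, the \emph{type} of a set is its number of vertices in $X$. Let $|Q|\le k-2$ and $d=k-|Q|$. \emph{Layer $i$ over $Q$} consists of the $k$-sets $Q\cup P$ in which $P$ is a $d$-set of type $i$. It is \emph{missing} if $o(n^d)$ of these sets are edges, and \emph{full} if $o(n^d)$ are not. If $Q$ is not mentioned, it is empty. We call $H$ \emph{$(\nu,I)$-extremal} if some partition with $|X|=(\nu+o(1))n$ has a missing layer $j\in I$.

\subsection{Spectral estimates}

The radius $\sS_p$ is the larger root of $(x-p)(x+1)=p(N-p-1)$. The radius $\sC_p$ is the largest solution of $x=p/(x-p+1)+(N-p-1)/(x-N+p+2)$. For bounded $s$ these equations give
\begin{equation}\label{eq:values}
\sS_{m+s}=2m+s+\frac{N-3m-2}3+o(1),\qquad \sC_m=N-m-1+\frac{1+o(1)}{2m}.
\end{equation}
If $N=3m-1$, then $\sS_{m-1}=2m-2$ exactly. The next two lemmas refine~\cite[Lemmas~6.6 and~6.8]{Liu}; the first uses a degree identity in the style of~\cite{HSF}.

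\begin{lemma}\label{lem:split}
Let $L$ be a graph on $P\cup B$, where $|P|=p$ and $|B|=b\ge1$. Put $J=L[B]$, and let $m_u$ be the number of non-neighbours of $u\in P$. If $\lambda=\rho(L)>\max\{p,\Delta(J)\}$, then
\[
\sum_{u\in P}\min\{m_u,b-1\}\le p(b-1)-(\lambda-p)(\lambda+1)+\frac{2p\,e(J)}{\lambda-\Delta(J)} .
\]
\end{lemma}
\begin{proof}
A nonnegative Perron vector $\xi$ does not vanish on $P$, as $\lambda>\Delta(J)$. Scale it to have maximum $1$ on $P$. The eigenvalue equations give $\sum_u\xi_u\ge\lambda+1$, and $\xi_u\le p/(\lambda-\Delta(J))$ for $u\in B$. They also give $(\lambda-p)\sum_u\xi_u=\sum_u(d(u)-p)\xi_u$. In the last sum, $u\in P$ contributes at most $b-1-\min\{m_u,b-1\}$, and $u\in B$ contributes at most $d_J(u)\xi_u$.
\end{proof}

\begin{lemma}\label{lem:clique}
Let $L$ be a graph on $P\cup Q$, where $|P|=(2+o(1))m$ and $|Q|=(1+o(1))m$. Let $u\in Q$ have $d_u$ neighbours in $P$, and put $S_i=\sum_{u\in Q}d_u^i$. If $S_1=o(m^2)$, then
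\[
\rho(L)\le|P|-1+(1+o(1))\frac{S_2+S_1^2/m}{4m^2}.
\]
\end{lemma}
\begin{proof}
Make $P$ and $Q$ cliques. Let $\lambda\ge|P|-1$ be the new radius, and $\xi$ a nonnegative Perron vector with maximum $1$ on $P$. For $u\in Q$ we have $(\lambda+1)\xi_u\le\xi(Q)+d_u$. Summing gives $\xi(Q)\le(1+o(1))S_1/m=o(m)$, so $\xi(P)\ge\lambda+1-\xi(Q)\ge(2-o(1))m$. Summing the equations on $P$ now gives
\[
(\lambda+1-|P|)\,\xi(P)=\sum_{u\in Q}d_u\xi_u\le\frac{S_2+S_1\xi(Q)}{\lambda+1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cover}
Let $0<\nu\le1/3$. If a graph $L$ on at most $n$ vertices has a fractional vertex cover of weight at most $\nu n$, then $\rho(L)\le f(\nu)n$. If moreover $\nu<1/3$ is fixed and $\rho(L)\ge(f(\nu)-o(1))n$, then all but $o(n^2)$ edges meet a set of $(\nu+o(1))n$ vertices.
\end{lemma}
\begin{proof}
Some minimum fractional cover is half-integral. Let it have $\alpha n$ weights $1$ and $\beta n$ weights $1/2$, so that $\alpha+\beta/2\le\nu$. Put $f=f(\nu)$ and $y=\nu/f$. Then $\nu+(1-\nu)y=f$, and $y\le1/2$ with equality only for $\nu=1/3$. Use the test vector equal to $1$ on the vertices of weight $1$ and to $y$ elsewhere. The weighted row-sum bound gives
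\[
\frac{\rho(L)}n\le\max\Bigl\{\alpha+(1-\alpha)y,\ \frac{\alpha+\beta y}y\Bigr\}\le f-(\nu-\alpha)\min\Bigl\{1-y,\ \frac{1-2y}y\Bigr\}.
\]
This proves the bound. Under the additional hypotheses it gives $\alpha=\nu-o(1)$ and hence $\beta=o(1)$.
\end{proof}

\begin{lemma}\label{lem:full}
Let $0<\nu\le1/3$, $|X|=(\nu+o(1))n$ and $\sigma(H)\ge(f(\nu)-o(1))n$.
\begin{enumerate}
\item A link with $o(n^2)$ edges inside $Y$ is close to $K_X\vee I_Y$. If $\nu=1/3$, a link with $o(n^2)$ edges between $X$ and $Y$ contains almost all pairs in $Y$.
\item Let layer $t$ be missing over $Q$, and put $d=k-|Q|$. If $t\le d-2$, then layers $t+1$ and $t+2$ are full over $Q$. If $\nu=1/3$ and $1\le t\le d-1$, then layer $t-1$ is full over $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first assertion, delete the edges inside $Y$ and apply Lemma~\ref{lem:split}, using $(f-\nu)f=\nu(1-\nu)$. For the second, the subgraph on $Y$ has radius at least $(1-o(1))|Y|$, and $\rho^2\le2e$. To obtain (2), apply (1) to the links of $Q\cup P$ for almost all $(d-2)$-sets $P$ of type $t$ or $t-1$, respectively.
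\end{proof}

We quote a stability form of Terpai's inequality~\cite{Terpai}. Its proof in~\cite{Liu} builds on~\cite{Agarwal}.

\begin{lemma}[{\cite[Lemma~4.6]{Liu}}]\label{lem:NG}
Suppose that two edge-disjoint graphs on the same $n$ vertices have radii at least $(2/3-o(1))n$. Then there is a partition $X\cup Y$ with $|X|=(1/3+o(1))n$ such that one graph is close to $K_X\vee I_Y$ and the other to $I_X\cup K_Y$.
\end{lemma}

\subsection{Frameworks and rooted sampling}

A $k$-graph without isolated vertices is \emph{$\ell$-connected} if any two edges are joined by a sequence of edges in which consecutive ones share at least $\ell$ vertices. Maximal $\ell$-connected subgraphs are \emph{$\ell$-components}, called tight components when $\ell=k-1$. A \emph{closed tight walk} of order $r$ is a homomorphic image of the tight cycle on $r$ vertices. A \emph{perfect fractional $\ell$-cycle tiling} is a nonnegative weighting of homomorphisms $\phi$ from $\ell$-cycles such that, for each vertex $v$, the weighted sum of $|\phi^{-1}(v)|$ is $1$.

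\begin{theorem}[{Lang and Sanhueza-Matamala \cite[Theorem~3.5]{LSband}, \cite[Theorem~2.4]{LSloose}}]\label{thm:frame}
Let $\cP$ be a family of $s$-vertex $k$-graphs. Suppose that each $G\in\cP$ has a spanning $\ell$-component $F(G)$, and that $F(J-x)\cup F(J-y)$ is $\ell$-connected whenever $J$ has $s+1$ vertices and $J-x,J-y\in\cP$. Assume one of the following.
\begin{enumerate}
\item $\ell=k-1$, and each $F(G)$ has a perfect fractional matching and a closed tight walk of order $1$ modulo $k$.
\item $k-\ell\nmid k$, and each $F(G)$ has a perfect fractional $\ell$-cycle tiling.
\end{enumerate}
Let $H$ be a $k$-graph whose order $n$ is a sufficiently large multiple of $k-\ell$. If every $2k$-set lies in at least $(1-s^{-2})\binom{n-2k}{s-2k}$ sets $U$ with $H[U]\in\cP$, then $H$ has a Hamilton $\ell$-cycle.
\end{theorem}

The spectral part of the next lemma is the argument of~\cite[Lemmas~2.3 and~2.4]{Liu}.

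\begin{lemma}[Rooted sampling]\label{lem:sample}
Fix $0<\nu\le1/3$ and $I\subseteq\{0,\dots,k-2\}$. Let $\cP$ be a class of $k$-graphs such that every $G$ with $\sigma(G)\ge(f(\nu)-o(1))|V(G)|$ is $(\nu,I)$-extremal or lies in $\cP$. Suppose that $\sigma(H)\ge(f(\nu)-o(1))n$ and $H$ is not $(\nu,I)$-extremal. Let $s$ be a sufficiently large constant, and let $U$ be a uniform $s$-set containing a given $2k$-set. With probability at least $1-s^{-2}$, we have $H[U]\in\cP$ and $\sigma(H[U])/s\ge\sigma(H)/n-s^{-1/3}$.
\end{lemma}
\begin{proof}
For a $(k-2)$-set $S$, let $X_S$ be the set of vertices of degree greater than $n/2$ in $L_H(S)$. Consider the degrees in $L_H(S)$ and the size of $X_S$, divided by $n$, and the number of edges of each type with respect to $X_S$, divided by $n^k$. Call $U$ \emph{faithful} if, for all $S\subseteq U$, the corresponding quantities in $H[U]$ agree with these to within $s^{-1/3}$, and $\rho(L_{H[U]}(S))/s\ge\rho(L_H(S))/n-s^{-1/3}$.

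A Perron vector of $L_H(S)$ with squared norm $n$ has entries at most $n/\sigma(H)=O(1)$. For the last condition we use the normalized numerator and denominator of the Rayleigh quotient of its restriction to $U$. Expose $S$ and, in the case of a degree, the vertex concerned. Each quantity then has expectation within $O(1/s)$ of its value in $H$, and changes by $O(1/s)$ when one sampled vertex is replaced. By Azuma's inequality and a union bound, $U$ fails to be faithful with probability $O(s^k)\exp(-\Omega(s^{1/3}))<s^{-2}$.

Since $H$ is not extremal, there is a constant $\eta>0$ such that $||X|/n-\nu|+e_j(X)/n^k\ge\eta$ for all $X$ and $j\in I$, where $e_j(X)$ counts edges of type $j$. Suppose that for arbitrarily large $s$ some faithful $U$ has $H[U]\notin\cP$, with $n$ large in terms of $s$. These graphs $H[U]$ form a sequence which must be extremal, say with partition $X'\cup Y'$ and layer $j$. By Lemma~\ref{lem:full}, some link $L_{H[U]}(S)$ is close to $K_{X'}\vee I_{Y'}$. Hence $X'$ differs from $X_S\cap U$ in $o(s)$ vertices. By faithfulness, $X_S$ violates the bound $\eta$ for large $s$.
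\end{proof}

\subsection{Completion}

Suppose that $|X|,|Y|=\Omega(n)$ and that certain full layers are declared \emph{allowed}. Let them contain at most $\varepsilon n^k$ non-edges, where $0<\varepsilon=o(1)$. A set $P$ is \emph{bad} if it lies in more than $\varepsilon^{1-|P|/(k+1)}n^{k-|P|}$ of these non-edges, and \emph{clean} if none of its subsets is bad. The empty set is clean, and a clean $k$-set of an allowed type is an edge. Double counting over the subsets of $P$ shows that
\begin{equation}\label{eq:clean}
\text{if $P$ is clean and $|P|<k$, then $P+v$ is clean for all but $o(n)$ vertices $v$.}
\end{equation}
The next proof follows the random assignment and swapping in~\cite[Lemma~5.1]{Liu}.

\begin{lemma}\label{lem:fill}
Take $n$ positions, $|X|$ of them labelled $X$ and the others $Y$. Let some $k$-sets of positions be called windows, with each position in $O(1)$ windows. Suppose that $o(n)$ positions are filled with distinct vertices according to their labels, that all unused vertices are clean, and that the filled part of each window is clean. Then the unused vertices can be placed according to the labels so that every window is clean.
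\end{lemma}
\begin{proof}
Place the unused vertices at random. A position \emph{suits} such a vertex $v$ if all windows through it become clean when its entry is replaced by $v$. By~\eqref{eq:clean}, the expected number of positions not suiting $v$ is $o(n)$, and so is the expected number of unclean windows. A transposition changes these numbers by $O(1)$. By Azuma's inequality and a union bound, there is a placement in which all of them are $o(n)$.

Empty the non-prescribed positions in unclean windows. We refill them one at a time, keeping the filled part of every window clean. Let $v$ be unplaced and let $\pi$ be an empty position with its label. By~\eqref{eq:clean}, all but $o(n)$ vertices could be put at $\pi$. Only $o(n)$ positions are ever altered, so all but $o(n)$ positions still suit $v$. Choose a non-prescribed position $\pi'$ with the same label which suits $v$, shares no window with $\pi$, and has an entry that can be put at $\pi$. Move this entry to $\pi$ and put $v$ at $\pi'$.
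\end{proof}

\begin{lemma}\label{lem:greedy}
Let $2\le r\le k$ and let $\mathcal F$ consist of $\Omega(n^r)$ sets of size $r$ and type $i$. Take an $r$-periodic word of length $o(n)$ in the letters $X,Y$, with $i$ letters $X$ per period. Then $\mathcal F$ contains a tight path that follows this word and avoids any given $o(n)$ vertices.
\end{lemma}
\begin{proof}
Assign each vertex to a random residue modulo $r$ carrying its letter, if there is one. For some assignment, $\Omega(n^r)$ members use every residue and avoid the given vertices. Repeatedly delete all of these through an $(r-1)$-set that lies in fewer than $cn$ of them. For a small constant $c$ some members survive, and the path can be chosen greedily among them.
\end{proof}

\section{Loose Hamilton cycles}\label{sec:loose}

In this section $k-\ell$ divides $n$ but not $k$, and $\nu=\nu(k,\ell)<1/4$. Extremal means $(\nu,\{0\})$-extremal.

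\subsection{Fractional stability and the nonextremal case}

As in~\cite{LiuO,Liu}, we pass from a dual solution to a fractional cover of one link.

\begin{lemma}\label{lem:tiling}
If $\sigma(G)\ge(f(\nu)-o(1))|V(G)|$, then $G$ is extremal or has a perfect fractional $\ell$-cycle tiling.
\end{lemma}
\begin{proof}
Write $n=|V(G)|$, $g=k-\ell$ and $k=rg+g'$ with $0<g'<g$. An $\ell$-cycle with $2r(r+1)$ edges consists of alternating blocks of $g'$ and $g-g'$ vertices. Each edge contains $r+1$ blocks of the first kind and $r$ of the second. Identifying the blocks of each kind periodically maps the cycle onto a single edge. The resulting vertex loads, scaled to sum to $1$, include at least two values equal to $\nu$.

Suppose there is no perfect fractional tiling. By Farkas' lemma, followed by adding a constant, there is $w\colon V(G)\to\mathbb R$ with sum zero such that $\sum_{v\in e}c_vw(v)>0$ for every edge $e$ and every assignment $(c_v)$ of these loads to $e$. Let $S$ consist of $k-2$ vertices of least weight, and let $\mu<0$ be their mean weight. For $v\notin S$ put $z(v)=\nu(w(v)-\mu)/|\mu|\ge0$. These numbers sum to $\nu n$.

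For $uv\in L(S)$, give $u$ and $v$ the load $\nu$ and average over the assignments on $S$. This gives $(1-2\nu)\mu+\nu w(u)+\nu w(v)>0$, that is, $z(u)+z(v)>1$. By Lemma~\ref{lem:cover} and Lemma~\ref{lem:full}(1), $L(S)$ is close to $K_X\vee I_Y$ for some partition with $|X|=(\nu+o(1))n$. Summing over the edges between $X$ and $Y$ gives $|Y|z(X)+|X|z(Y)\ge|X||Y|-o(n^2)$. Since $z(X)+z(Y)=\nu n$, we get $z(Y)=o(n)$. Every edge avoiding $S$ satisfies $\sum c_vz(v)>\nu$, so it has a vertex with $z(v)>\nu$. Only $o(n)$ such vertices lie in $Y$, and hence layer $0$ is missing.
\end{proof}

\begin{theorem}\label{thm:loosenon}
Suppose that $\sigma(H)\ge(f(\nu)-o(1))n$ and $H$ is not extremal. If $\ell=k-2$, suppose also that $\sigma(H)\ge(1/2+\Omega(1))n$. Then $H$ has a Hamilton $\ell$-cycle.
\end{theorem}
\begin{proof}
For large fixed $s$, let $\cP$ consist of the $s$-vertex $k$-graphs $G$ with a perfect fractional $\ell$-cycle tiling and with $\sigma(G)>0$, or $\sigma(G)>s/2$ if $\ell=k-2$. Every $(k-2)$-set of such a graph lies in an edge. If two $(k-2)$-sets differ in one vertex, edges through them share $k-3$ vertices. When $\ell=k-2$, their links have a common non-isolated vertex, so the edges can be chosen to share $k-2$ vertices. Thus $G$ is $\ell$-connected, and we take $F(G)=G$. If $J-x,J-y\in\cP$, then a $(k-2)$-set avoiding $x$ and $y$ lies in an edge of each. Lemmas~\ref{lem:sample} and~\ref{lem:tiling} supply the remaining hypothesis of Theorem~\ref{thm:frame}.
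\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
An extremal $H$ has a link of radius at most $(f(\nu)+o(1))n$. If $\ell=k-2$, then $k\ge5$ is odd and $f(\nu)\le f(1/6)<1/2$. The theorem follows from Theorem~\ref{thm:loosenon} and Proposition~\ref{prop:sharp}.
\end{proof}

\subsection{Exact completion near the space barrier}

The following argument has the same plan as the extremal cases in~\cite{Bastos,HZloose,Liu}.

\begin{theorem}\label{thm:looseext}
If $\ell<k/2$, $H$ is extremal and $\sigma(H)>\tau$, then $H$ has a Hamilton $\ell$-cycle.
\end{theorem}
\begin{proof}
Let $t=n/(k-\ell)$. Layers $1$ and $2$ are full by Lemma~\ref{lem:full}, and we allow them. Fix a small $\gamma=\gamma(k)>0$. Replace $X$ by the set of vertices lying in at least $\gamma n^{k-1}$ edges whose other vertices belong to $Y$. This moves $o(n)$ vertices. Now each vertex of $X$ lies in $\Omega(n^{k-1})$ edges of type $1$, and $H[Y]$ has maximum degree at most $2\gamma n^{k-1}$.

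We first find disjoint $\ell$-paths in $H[Y]$ with $\max\{0,t-2|X|\}$ edges in total. Write $|X|=a-r$; there is nothing to prove if $r<0$. For a $(k-2)$-set $S\subseteq Y$, let $J_S=L(S)[Y]$. A unit Perron vector of $L(S)$ has entries at most $\sqrt n/\tau$, so $\rho(L(S))\le\sS_{a-r}+O(e(J_S)/n)$.

If $r\ge1$, the formula $2\sS_p=p-1+\sqrt{(p-1)^2+4p(N-p)}$ gives $\sS_a-\sS_{a-r}\ge r/2$. Hence $e(H[Y])\ge crn^{k-1}$ with $c=c(k)>0$. A maximal matching in $H[Y]$ has at least $cr/(2k\gamma)\ge4r\ge t-2|X|$ edges.

If $r=0$, every $J_S$ has an edge, which suffices when $t$ is odd. When $t$ is even, we need two edges meeting in $0$ or $\ell$ vertices. For $\ell\ge2$ we use, as in~\cite{Bastos}, the theorem of Frankl and F\"uredi~\cite{FF} that a $k$-graph in which no two edges share exactly $\ell$ vertices has $O(n^{\max\{\ell,k-\ell-1\}})$ edges. This is $O(n^{k-3})$, whereas $e(H[Y])=\Omega(n^{k-2})$. For $\ell=1$, every $J_S$ has at least two edges, by the definition of $\tau$. Suppose that any two edges of $H[Y]$ share at least two vertices. Take an edge $e$ of $H[Y]$ and disjoint $(k-2)$-sets $S,S'\subseteq Y\setminus e$. All edges of $J_S$ and $J_{S'}$ lie inside $e$, and each edge of $J_S$ must equal each edge of $J_{S'}$, a contradiction.

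Next we cover the remaining unclean vertices by further disjoint paths. An unclean vertex of $Y$ is put in an $\ell$-subset of $Y$, regarded as a path without edges. An unclean vertex of $X$ is put in the common $\ell$-set of two edges whose other vertices lie in $Y$; these exist by Lemma~\ref{lem:greedy}. All our paths now have their end $\ell$-sets in $Y$.

Every link has $\Omega(n^2)$ edges meeting $Y$, since $f(\nu)>\nu$. Thus every $\ell$-set $P\subseteq Y$ lies in $\Omega(n^{k-\ell})$ edges of type at most $1$. We may therefore extend an end $P$ by such an edge whose new vertices are unused and form a clean set. If the edge has type $1$, we put its $X$-vertex in the new end. Otherwise we add one more clean edge, of type $1$, and do the same. After doing this at all ends, we have used $o(n)$ vertices, and every end is clean and has type $1$. Let $\beta$ be the number of edges of type $0$ in these paths. Then $\kappa=2|X|+\beta-t$ is nonnegative and $o(n)$.

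For each unused vertex of $X$, take a group of $\ell$ empty positions, one labelled $X$ and the others $Y$. Arrange the paths and groups cyclically, with the groups consecutive. Join $\kappa$ pairs of consecutive groups by one window of type $2$. Join all other consecutive ends by two windows of type $1$. All further positions are labelled $Y$, and consecutive windows overlap in $\ell$ positions. Each $X$-position lies in two edges or windows, so their total number $t'$ satisfies $2|X|=t'-\beta+\kappa$. Thus $t'=t$, there are $n$ positions, and Lemma~\ref{lem:fill} completes the cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loose}]
We have $\ell\le k-3$, $k-\ell\nmid k$ and $\tau=f(\nu)n+O(1)$. Apply Theorems~\ref{thm:loosenon} and~\ref{thm:looseext} and Proposition~\ref{prop:sharp}.
\end{proof}

\section{Tight Hamilton cycles: stability}\label{sec:stability}

Put $q=\lfloor k/3\rfloor$ and $I=\{q-1,q,q+1\}\setminus\{0\}$, so that $I\subseteq\{1,\dots,k-2\}$. From now on, extremal means $(1/3,I)$-extremal. Note that $f(1/3)=2/3$.

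\subsection{Boundaries and missing layers}

Let $G$ have order $n$ and $\sigma(G)\ge(2/3-o(1))n$. For a $(k-2)$-set $S$, let $C_S$ be the component of $L(S)$ of largest radius. It is the only component with more than $n/2$ vertices. The edges $S\cup e$ with $e\in C_S$ lie in one tight component, the \emph{colour} $\chi(S)$. Large link components are used in this way in~\cite{Reiher,LSdegree,Liu}. A $(k-3)$-set $R$ is a \emph{boundary} if $\chi(R+u)$ depends on $u$. Otherwise $R$ is \emph{interior}, and the common value is its colour.

\begin{lemma}\label{lem:boundary}
For each boundary $R$ there is a partition $V\setminus R=A_R\cup B_R$ with $|A_R|=(1/3+o(1))n$ and the following properties.
\begin{enumerate}
\item The graph $C_{R+u}$ is close to $K_{A_R}\vee I_{B_R}$ for $u\in A_R$, and to $K_{B_R}$ for $u\in B_R$.
\item Let $r\in R$ and $Q=R-r$. Every boundary $Q+u$ has $A_{Q+u}\approx A_R$, and the set of such vertices $u$ is $\approx A_R$ or $\approx B_R$.
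\end{enumerate}
\end{lemma}
\begin{proof}
If $\chi(R+u)\ne\chi(R+u')$, then $C_{R+u}$ and $C_{R+u'}$ are edge-disjoint. By Lemma~\ref{lem:NG}, one is close to $K_X\vee I_Y$ and the other to $K_Y$. Either graph determines $X$ up to $o(n)$ vertices. Every $R+u''$ differs in colour from $R+u$ or $R+u'$. Hence every $C_{R+u''}$ has one of these two shapes, and the shape determines the colour. Let $A_R$ and $B_R$ be the vertices giving the split shape and the clique shape, respectively.

Take $u\in A_R$. Almost every $x\in X$ has degree greater than $n/2$ in $C_{R+u}$. Then $u$ has the same degree in $L(R+x)$, so it lies in $C_{R+x}$, and $\chi(R+x)=\chi(R+u)$. The same argument applies to $B_R$ and $Y$. Thus $A_R\approx X$, which proves (1).

If $Q+u$ is another boundary, the shape of $C_{R+u}$ shows that $A_{Q+u}\approx A_R$. Let $x\in A_R$ and $y\in B_R$. If $Q+x$ and $Q+y$ were both interior, then $\chi(R+x)=\chi(Q+x+y)=\chi(R+y)$, which is false. So $Q+u$ is a boundary for all $u\in A_R$ or for all $u\in B_R$. Suppose that it is a boundary for $\Omega(n)$ vertices in each set. Then two of these, $x\in A_R$ and $y\in B_R$, satisfy $x\in A_{Q+y}$ and $y\in B_{Q+x}$. This gives $C_{Q+x+y}$ both shapes, a contradiction.
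\end{proof}

\begin{lemma}\label{lem:three}
If $\Omega(n^{k-3})$ boundaries $R$ satisfy $A_R\approx X$ and $|R\cap X|=i$, then layer $i+1$ is missing with respect to $X$. Moreover, there is an equipartition $V_1,V_2,V_3$ of $V(G)$ such that every boundary $R$ has $A_R\approx V_c$ for some $c$.
\end{lemma}
\begin{proof}
Choose one of the given boundaries at random. Resample its vertices one after another, each uniformly from its own class $X$ or $Y$. At each step, the joint distribution of the retained set $Q$, the old vertex and the new vertex is at most a constant times the uniform one. By Lemma~\ref{lem:boundary}(2), the step leads from a boundary with $A_R\approx X$ to another such boundary, except with probability $o(1)$. Hence almost all $(k-3)$-sets $R$ of type $i$ are such boundaries. For almost all $y\in Y$, the link of $R+y$ then has $o(n^2)$ edges between $X$ and $Y$. So layer $i+1$ is missing.

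Given any boundary $R$, Lemma~\ref{lem:boundary}(2) lets us replace its vertices one at a time, each in $\Omega(n)$ ways. The first assertion therefore gives a missing layer $j\in\{1,\dots,k-2\}$ with respect to $X=A_R$. Let another boundary give $X'$ and $j'$. Suppose that $X\not\approx X'$ and $|X\cap X'|=\Omega(n)$. Then all four cells of the two partitions have linear size. So $\Omega(n^{k-2})$ sets of size $k-2$ have type $j$ for $X$ and type $j'$ for $X'$. By Lemma~\ref{lem:full}, almost all of their links are close to both split graphs, which is impossible. Thus any two sets $A_R$ are nearly equal or nearly disjoint, and the equipartition exists.
\end{proof}

\subsection{The nonextremal reduction}

Given an equipartition into three parts, call a $(k-3)$-set \emph{balanced} if it has between $q-2$ and $q$ vertices in each part.

\begin{lemma}\label{lem:main}
If $G$ is not extremal, then it has an equipartition and a tight component $F$ such that almost all balanced sets are interior and have colour $F$. Moreover, $F$ is spanning and has a perfect fractional matching and a closed tight walk of order $1$ modulo $k$.
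\end{lemma}
\begin{proof}
Take the equipartition from Lemma~\ref{lem:three}. If $\Omega(n^{k-3})$ balanced sets were boundaries, that lemma would give a missing layer in $I$. So almost all are interior. Two interior sets differing in one vertex have the same colour. Two independent random balanced sets can be joined by exchanging one vertex at a time through balanced sets, each distributed at most a constant times uniformly. They therefore have the same colour with probability $1-o(1)$, and one colour $F$ accounts for almost all balanced sets. Call the interior balanced sets of colour $F$ \emph{good}. Every vertex $v$ avoids some good set $R$, and $\chi(R+v)=F$, so $F$ is spanning.

Suppose that $F$ has no perfect fractional matching. By Farkas' lemma there is $w\colon V\to\mathbb R$ with $\sum w(v)=0$, $\sum|w(v)|=n$ and $w(e)>0$ for all $e\in F$. Let $w(v)=-\mu$ be its minimum, and let $R$ be a good set avoiding $v$. By Lemma~\ref{lem:cover} and duality, $C_{R+v}$ has a fractional matching of size $(1/3-o(1))n$. Its vertex loads $c_u\in[0,1]$ satisfy
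\[
\sum_uc_uw(u)=-\sum_u(1-c_u)w(u)\le\min\{(1/3+o(1))\mu n,\ n/2\}.
\]
So some edge of $C_{R+v}$ has weight at most $(1+o(1))\min\{\mu,3/2\}$. Together with $R+v$ it forms an edge of $F$, and hence
\[
w(R)\ge\max\{-o(1),\ \mu-2\}.
\]
Now let $R$ be a uniform balanced set. Each vertex lies in $R$ with probability $(1+o(1))(k-3)/n$, so $\mathbb E\,w(R)=o(1)$ and $\mathbb E|w(R)|=O(1)$. The last display gives $\mu=O(1)$. Thus $w(R)\ge-O(1)$ always, and $w(R)\ge-o(1)$ with probability $1-o(1)$. It follows that $\mathbb E|w(R)|=o(1)$.

Let $u$ and $u'$ lie in different parts. If $Q$ has $q-1$ vertices in each of these parts and $k-2-2q$ in the third, then $Q+u$ and $Q+u'$ are balanced. Averaging over $Q$ shows that $|w(u)-w(u')|$ has mean $o(1)$ over such pairs. By the triangle inequality, the same holds over all pairs. This contradicts $\sum w(v)=0$ and $\sum|w(v)|=n$.

For the walk we use odd cycles in links, as with the switchers of~\cite{LSdegree}. Take $S$ of colour $F$, a vertex $u$ of degree greater than $n/2$ in $C_S$, and a neighbour $v$ of $u$. Put $e=S+u+v$. Each $z\in e-v$ has degree greater than $n/2$ in $L(e-z-v)$. So $zv$ is an edge of $C_{e-z-v}$, and this component is not bipartite, because its radius exceeds $n/2$.

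If two ordered edges differ in one coordinate, their concatenation is a tight walk. Following an odd closed walk through $zv$ in $C_{e-z-v}$ gives a sequence of such changes that swaps $z$ and $v$ in any ordering of $e$. These swaps generate all orderings. We can thus walk from $(v_1,\dots,v_k)$ to $(v_k,v_1,\dots,v_{k-1})$ in a multiple of $k$ steps. One further step returns to $(v_1,\dots,v_k)$.
\end{proof}

\begin{theorem}\label{thm:tightnon}
If $\sigma(H)\ge(2/3-o(1))n$ and $H$ is not extremal, then $H$ has a tight Hamilton cycle.
\end{theorem}
\begin{proof}
Fix a small $\kappa=\kappa(k)>0$ and a large $s$. Let $\cP$ consist of the $s$-vertex $k$-graphs $G$ with $\sigma(G)>0.6s$ that have an equipartition and a component $F(G)$ as in Lemma~\ref{lem:main}, with at most $\kappa s^{k-3}$ balanced sets that are not good. By Lemma~\ref{lem:sample} and Theorem~\ref{thm:frame}, it remains to consider $G=J-x$ and $G'=J-y$ in $\cP$.

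By Birkhoff's theorem, the parts of their equipartitions can be paired so that paired parts share at least $s/20$ vertices. Thus more than $2\kappa s^{k-3}$ sets are balanced in both graphs, and one of them is good in both. Adding a vertex to it gives a $(k-2)$-set $S$ of colour $F(G)$ in $G$ and of colour $F(G')$ in $G'$. The two components $C_S$ have more than $0.6s$ vertices each, so they share a vertex $v$. Both $F(G)$ and $F(G')$ have an edge containing $S+v$, so their union is tightly connected.
\end{proof}

\section{Tight Hamilton cycles near the missing-layer barrier}\label{sec:layer}

Throughout this section, $\sigma(H)>T$, $|X|=(1/3+o(1))n$, and layer $j\in I$ is missing. We allow the layers $j-1$, $j+1$ and $j+2$, which are full by Lemma~\ref{lem:full}. A clean $(k-1)$-set is \emph{upper} if its type is $j$, $j+1$ or $j+2$, and \emph{lower} if its type is $j-2$ or $j-1$. The \emph{ends} of a tight path are its first and last $k-1$ vertices. A \emph{crossing} is a tight path on at most $5k$ vertices with one upper and one lower end.

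\begin{theorem}\label{thm:cross}
The $k$-graph $H$ has two vertex-disjoint crossings.
\end{theorem}

Until this is proved, suppose that any two crossings meet. If some vertex $h$ lies in every crossing, put $Z=\{h\}$ and $\iota=1$, and call a set \emph{free} if it avoids $h$. This includes the case in which there is no crossing. Otherwise take a crossing and, for each of its vertices, a crossing avoiding that vertex. Let $Z$ be the union of these paths. Every crossing has at least two vertices in $Z$. In this case put $\iota=0$, and call a set \emph{free} if it has at most one vertex in $Z$. In both cases $|Z|=O(1)$ and
\begin{equation}\label{eq:free}
\text{no crossing has a free vertex set.}
\end{equation}

\subsection{Crossings and vertex roles}

A set $Q$ with $|Q|\le k-2$ is \emph{tame} if there are integers $t(Q')$, for $Q'\subseteq Q$, with the following properties:
\begin{itemize}
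\item $t(\varnothing)=j$, and $t(Q'-u)-t(Q')\in\{0,1\}$ for all $u\in Q'$;
\item $0\le t(Q')\le k-|Q'|-1$, and layer $t(Q')$ is missing over $Q'$.
\end{itemize}
By Lemma~\ref{lem:full}, two consecutive layers in this range cannot both be missing. So the numbers $t(Q')$ are unique. The \emph{height} of $Q\cup P$ over $Q$ is $|P\cap X|-t(Q)$. A \emph{random vertex} is chosen uniformly and independently from a specified class $X$ or $Y$. With probability $1-o(1)$, boundedly many random vertices are distinct and avoid $Z$ and any other given bounded set.

\begin{lemma}\label{lem:extend}
Let $Q$ be tame. Consider a $(k-1)$-tuple consisting of $Q$ and random vertices, in any fixed order. If its height is $-2$ or $-1$, then appending $k-1$ random vertices from suitable classes gives, with probability $1-o(1)$, a tight path whose last end is lower. If its height is $0$, $1$ or $2$ and $t(Q)\le k-|Q|-2$, the same holds with an upper end.
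\end{lemma}
\begin{proof}
Choose the class of the next vertex so that the new $k$-set has height $-1$ in the first case, and height $1$ or $2$ in the second. This layer is full over $Q$ by Lemma~\ref{lem:full}, so we obtain an edge with probability $1-o(1)$. Now drop the first vertex, removing it from $Q$ if it belongs to $Q$. Whether or not it does, the height decreases by $0$ or $1$. The condition $t(Q)\le k-|Q|-2$ passes to subsets, so the hypothesis holds again. After $k-1$ steps the tuple is entirely random, and it is clean with probability $1-o(1)$.
\end{proof}

\begin{lemma}\label{lem:tame}
Let $R$ be a tame $(k-3)$-set with $t(R)=1$. If $v\notin R$ and $R+v$ is free, then $R+v$ is tame.
\end{lemma}
\begin{proof}
We show by induction that $Q=R'+v$ is tame for every $R'\subseteq R$. Put $d=k-|Q|$. All proper subsets of $Q$ are tame, and $1\le t(R')\le1+|R\setminus R'|=d-1$. For $u,u'\in Q$, comparison with $t(Q-u-u')$ shows that $t(Q-u)$ and $t(Q-u')$ differ by at most one.

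Suppose first that $t(Q-u)=t$ and $t(Q-u')=t+1$, so that $t\le d-1$. If layer $t$ is not missing over $Q$, a random member of it is an edge with probability $\Omega(1)$. Order this member with $u$ first and $u'$ last. Its ends have height $-1$ over $Q-u'$ and height $0$ over $Q-u$. Lemma~\ref{lem:extend}, applied in both directions, gives a free crossing. So the layer is missing, and we put $t(Q)=t$.

Now suppose that $t(Q-u)=t$ for all $u\in Q$, where $1\le t\le d-1$. We must show that layer $t$ or $t-1$ is missing over $Q$. Let $P$ be a tuple of $d-1$ random vertices, of type $t-1$, and let $x\in X$ and $y\in Y$ be random. Suppose that $Q\cup P+x$ and $Q\cup P+y$ are both edges with probability $\Omega(1)$. Take an independent copy $P'$ of $P$. By the Cauchy--Schwarz inequality, applied to each coordinate, the same holds simultaneously for all coordinatewise mixtures of $P$ and $P'$ with probability $\Omega(1)$. Then $P',x,Q,P,y$ is a tight path. Its first end has height $0$ and its last end has height $-1$, each over $Q$ minus one vertex. Again Lemma~\ref{lem:extend} gives a free crossing.

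Hence, for almost all $(d-2)$-sets $P$ of type $t-1$, the link of $Q\cup P$ satisfies $\sum_{u\in Y}d_X(u)d_Y(u)=o(n^3)$, where $d_X$ and $d_Y$ count neighbours in $X$ and $Y$. Split $Y$ into $Y_1$ and $Y_2$ according to whether $d_Y(u)\le d_X(u)$. Apart from $o(n^2)$ edges, the link lies in $(K_X\vee I_{Y_1})\cup K_{Y_2}$. Its radius forces $Y_1\approx Y$ or $Y_2\approx Y$. In the first case it is close to $K_X\vee I_Y$, and we put $g(P)=1$. In the second it has $o(n^2)$ edges between $X$ and $Y$, and we put $g(P)=0$.

For almost all $d$-sets $P^*$ of type $t$ and all $x\in P^*\cap X$ and $y\in P^*\cap Y$, the value $g(P^*-x-y)$ indicates whether $Q\cup P^*$ is an edge. So resampling one vertex of a random $P$ changes $g(P)$ with probability $o(1)$. Resampling all vertices in turn shows that $g$ is constant on almost all $P$. If the constant is $1$, layer $t-1$ is missing over $Q$. If it is $0$, layer $t$ is missing.
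\end{proof}

Call a $(k-3)$-set $R$ of type $j-1$ \emph{typical} if it avoids $Z$ and layer $j-|R'\cap X|$ is missing over every $R'\subseteq R$. By Markov's inequality, almost all $(k-3)$-sets of type $j-1$ are typical. A typical $R$ is tame with $t(R)=1$. We always order it with its $Y$-vertices first.

Fix a typical $R$. By Lemma~\ref{lem:tame}, the vertices outside $R$, other than $h$ when $\iota=1$, split into
\[
A=\{v:t(R+v)=0\},\qquad B=\{v:t(R+v)=1\}.
\]
We have $A\approx X$ and $B\approx Y$, since layer $1$ is missing over $R$. For $x\in A$, the link of $R+x$ is close to $K_A\vee I_B$. For $y\in B$, the link of $R+y$ contains almost all pairs in $B$.

A \emph{completion} of a pair $uv$ is a vertex $z$ with $R+u+v+z\in E(H)$. Let $D$ be the graph of pairs in $B$ with fewer than $0.55|B|$ completions in $B$. For $x\in A$, let $W_x$ be the set of $y\in B$ such that $xy$ has fewer than $0.01|A|$ completions in $A$, and put $J_x=L(R+x)[B]$. The maximum degree of $D$ and all the sizes $|W_x|$ are $o(n)$.

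\begin{lemma}\label{lem:lower}
Let $u,v\in B$ be distinct, with $uv\notin D$ and $R+u+v$ free. Then the sequence $R,u,v$ extends to a tight path whose last end is lower. The extension uses at most $k+1$ new vertices and avoids any given bounded set.
\end{lemma}
\begin{proof}
Let $r$ be the first vertex of $R$, and put $S=R-r+u+v$. A random $y\in Y$ is a completion of $uv$ with probability at least $0.55-o(1)$.

Suppose that $S$ is tame. If $t(S)=1$, append $y$ and apply Lemma~\ref{lem:extend} to $S+y$, which has height $-1$. If $t(S)=0$, order $R+u+v+y$ with $r$ first and $u$ last. Its ends have height $-1$ over $R+v$ and height $0$ over $S$. This gives a free crossing, contrary to~\eqref{eq:free}.

If $r\in Y$, then $t(R-r)=t(R+u)=1$, which forces $t(R-r+u)=1$. So $S$ is tame by Lemma~\ref{lem:tame}. If $r\in X$, then $R\subseteq X$ and $k-2=j\le q+1$. Hence $k=4$, $j=2$ and $S=\{u,v\}$. Lemma~\ref{lem:tame} again applies unless $t(\{u\})=t(\{v\})=2$.

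In this last case, note that for a small constant $\epsilon>0$ at least $0.66n$ vertices have degree at least $\epsilon n$ in $L(S)$. Indeed, deleting the other vertices changes the radius by at most $\sqrt{2\epsilon}\,n$. At least $0.48|Y|$ of these vertices lie in $Y$, so $\Omega(n)$ of them are completions of $uv$. Thus $r,u,v,y,y'$ is a tight path for $\Omega(n^2)$ pairs with $y\in Y$ and $y'$ in a fixed class. Its last end has height $-2$ or $-1$ over $\{v\}$, and Lemma~\ref{lem:extend} applies.
\end{proof}

It follows that
\begin{equation}\label{eq:rule}
\text{if $x\in A$, $uv\in J_x$ and $R+x+u+v$ is free, then $uv\in D$ or $u,v\in W_x$.}
\end{equation}
Indeed, suppose that $uv\notin D$ and $u\notin W_x$. Then $x',x,R,u,v$ is a tight path for $\Omega(n)$ vertices $x'\in X$. Its first end has height $1$ over $R+x$. Lemmas~\ref{lem:extend} and~\ref{lem:lower} extend it to a free crossing.

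\subsection{The spectral comparison}

\begin{lemma}\label{lem:border}
We have $\iota=1$ and $N=3m-1$. For every typical $R$, the graph $D$ is a matching, and each of its edges has a completion in $B$. For each $x\in A$, the graph $J_x$ is a nonempty subgraph of $D$, and $L(R+x)$ misses at most $3e(J_x)$ pairs meeting $A$.
\end{lemma}
\begin{proof}
Put $b=|B|$ and $p=N-b=|A|-1+\iota=m+s$, so that $s=o(m)$. Let $w$ be the maximum of $|W_x|$ over $x\in A\setminus Z$. Let $\Delta$ be the maximum degree in $D$ of a vertex of $B\setminus Z$. Put $K=|s|+w+\Delta+1=o(m)$. Define $\alpha$ by $3m\alpha=p(b-1)-(T-p)(T+1)$, so that $\alpha$ has the sign of $\sS_p-T$. By~\eqref{eq:values},
\[
\alpha=\alpha_0+s+o(K),\qquad b-1-T=\beta_0-s+o(1),
\]
where $(\alpha_0,\beta_0)$ is $(1,0)$, $(1/3,0)$ or $(0,1/3)$ for $N=3m-1$, $3m$ or $3m+1$, respectively.

Let $x\in A\setminus Z$. By~\eqref{eq:rule}, $J_x\subseteq D\cup\binom{W_x}2\cup\binom Z2$, so $J_x$ has maximum degree $o(n)$. Apply Lemma~\ref{lem:split} to $L(R+x)$, with $P$ the set of its vertices outside $B$, and denote the left side by $M_x$. Then
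\begin{equation}\label{eq:Mx}
(0.99-o(1))m|W_x|\le M_x<3m\alpha+(1+o(1))e(J_x).
\end{equation}
The first inequality holds because $M_x$ is at least $1-1/b$ times the number of missing pairs between $P$ and $B$. Since $e(J_x)\le m\Delta+o(mK)$, we obtain
\begin{equation}\label{eq:A}
0.98w\le3\alpha_0+3s+\Delta+o(K).
\end{equation}

Next let $y\in B\setminus Z$ have degree $\Delta$ in $D$. Apply Lemma~\ref{lem:clique} to $L(R+y)$ with $Q=A\cup N_D(y)$, so that $|P|=b-1-\Delta+\iota$. A vertex of $N_D(y)$ has $d_u\le0.55b+1$. By~\eqref{eq:rule}, $d_u\le w+1$ on $A\setminus Z$ and $d_u=o(m)$ on $A\cap Z$. Hence $S_1=O(mK)$ and $S_2\le1.21m^2\Delta+o(m^2K)$. Comparing the resulting bound with $T$ gives
\begin{equation}\label{eq:B}
0.69\Delta\le\beta_0-s-(1-\iota)+o(K).
\end{equation}
Adding three times~\eqref{eq:B} to~\eqref{eq:A} yields
\begin{equation}\label{eq:sum}
0.98w+1.07\Delta\le3(\alpha_0+\beta_0)-3(1-\iota)+o(K).
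\end{equation}
Inequalities~\eqref{eq:A} and~\eqref{eq:B} also give $|s|\le\Delta/3+1+o(K)$. Therefore $K=O(1)$, and all the error terms are $o(1)$.

Suppose that $\iota=0$. Then~\eqref{eq:sum} forces $N=3m-1$ and $w=\Delta=0$, and~\eqref{eq:A} and~\eqref{eq:B} force $s=-1$. Choose $y\in B\setminus Z$ outside the boundedly many sets $W_x$ with $x\in A\cap Z$. By~\eqref{eq:rule}, all edges of $L(R+y)$ between $A$ and $B$ lie inside $Z$. Lemma~\ref{lem:clique} bounds its radius by $2m-2+O(m^{-2})$, which is less than $T$ by~\eqref{eq:values}. Hence $\iota=1$.

Suppose that $\Delta=0$. Then $e(J_x)\le\binom{|W_x|}2$, and~\eqref{eq:Mx} gives $\alpha>0$, that is, $\sS_p>T$. Also $s\le0$ by~\eqref{eq:B}. As $\sS_{m-1}<T$, we get $s=0$ and $T=\sC_m$. Every $L(R+y)$ with $y\in B$ therefore has an edge between $A$ and $B$. By~\eqref{eq:rule}, each $y\in B$ lies in some $W_x$. So at least $(0.99-o(1))m$ sets $R+y+x+x'$ with $x'\in A$ are non-edges. Each of them gives a missing pair in both $L(R+x)$ and $L(R+x')$. Summing over $y$ gives $\sum_{x\in A}M_x\ge(3.96-o(1))m^2$. But~\eqref{eq:Mx} bounds this sum by $(3+o(1))m^2$.

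Thus $\Delta\ge1$. Now~\eqref{eq:sum} gives $N=3m-1$ and $\Delta\le2$. Then~\eqref{eq:A} gives $s\ge-1$, and~\eqref{eq:B} gives $s=-1$ and $\Delta=1$. So $|A|=m-1$, $b=2m$, $\alpha<0$, and $D$ is a matching. Since $e(J_x)\le m+O(1)$, inequality~\eqref{eq:Mx} gives $|W_x|\le1$, whence $J_x\subseteq D$. It also gives $e(J_x)>0$. As $m_u\le2\min\{m_u,b-1\}$, the number of missing pairs meeting $A$ is at most $2M_x\le3e(J_x)$.

Finally, suppose that $uv\in D$ has no completion in $B$. Then $L(R+u)$ has no edge between $A+v$ and $B-u-v$. It is a subgraph of $K_1\vee(K_m\cup K_{2m-2})$, contrary to $\sigma(H)>T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cross}]
We construct a crossing that avoids $h$. For every typical $R$ and every $u$ covered by $D$, let $v$ be the partner of $u$ in $D$, and fix a completion $z\in B$ of $uv$.

Choose two independent random $(k-3)$-tuples of type $j-1$, with the $Y$-vertices first, and a random $x\in X$. A \emph{transversal} takes each coordinate from one of the two tuples. Write $\bar R$ for the transversal complementary to $R$. With probability $1-o(1)$, every transversal $R$ is typical and has $x$ in its set $A$.

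Call a vertex $u$ covered by $J_x=J_x(R)$ \emph{available} if its triple $u,v,z$ avoids $\bar R$. Since $\bar R$ is independent of $R$ and $x$, the expected proportion of unavailable vertices is $O(1/n)$. We can thus fix an outcome in which, for every transversal, at least half of these vertices are available.

Choose $R$ with $e^*=e(J_x(R))$ maximum. It has at least $e^*$ available vertices. By Lemma~\ref{lem:border}, for each transversal $R'$ the link of $R'+x$ misses at most $3e^*$ pairs meeting $A(R')$. So some available $u$ lies in only $O(1)$ of these missing pairs, over all transversals together. For almost all $x'\in X$, the set $R'+x'+x+u$ is then an edge for every transversal $R'$. Consequently
\[
\bar R,\ x',\ x,\ u,\ R,\ v,\ z
\]
is a tight path avoiding $h$. Its first end has height $1$ over $\bar R+x$. Its last end is $R,v,z$, and $vz\notin D$ because $D$ is a matching. Lemmas~\ref{lem:extend} and~\ref{lem:lower} extend it to a free crossing, contradicting~\eqref{eq:free}.
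\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
By Proposition~\ref{prop:sharp} and Theorem~\ref{thm:tightnon}, we may assume the setting of this section. Take two disjoint crossings from Theorem~\ref{thm:cross}.

Let $v$ be an unclean vertex outside them. For each $(k-3)$-set $R$ of type $j-1$ avoiding $v$, the link of $R+v$ has $\Omega(n^2)$ edges. So $v$ forms an edge with $\Omega(n^{k-1})$ clean $(k-1)$-sets of one of the types $j-1$, $j$, $j+1$. Lemma~\ref{lem:greedy} gives a tight path $P,v,P'$ whose ends $P,P'$ are both upper or both lower. We choose these $o(n)$ paths disjointly, avoiding the crossings. Arrange all paths cyclically: one crossing from upper to lower, the lower paths, the other crossing from lower to upper, and the upper paths.

We join consecutive ends by words in $X$ and $Y$. A \emph{block} is a word of length $k$, and a \emph{window} is a set of $k$ consecutive positions. If two blocks differ in at most one letter, every window of their concatenation has the type of one of them. Any two blocks with types in $\{i,i+1\}$ are joined by a bounded sequence of such changes within these types. Complete each upper end by one letter to a block of type $j+1$ or $j+2$, and join consecutive upper ends using these two types. Complete each lower end to a block of type $j-1$, and join consecutive lower ends using types $j-1$ and $j-2$. If $j=1$, all lower blocks consist of letters $Y$.

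We may arrange that blocks of types $j-1$, $j+1$, $j+2$ and, if $j\ge2$, of type $j-2$ occur among the new positions. By continuing one upper block periodically for fewer than $k$ letters before proceeding, we make the total length congruent to $n$ modulo $k$. By repeating blocks of allowed types, we keep the paths and the maximal runs of new windows of type $j-2$ at distance at least $k$ from one another.

The cyclic word now has length $n-kg=o(n)$, for an integer $g$, and $x_0$ letters $X$. Put
\[
\Lambda=|X|-x_0-(j-1)g=(k/3-j+1+o(1))g .
\]
Since $j\in I$, we have $0\le k/3-j+1<3$. If $\Lambda<2$, then $j-1=k/3$ and $|\Lambda|=o(n)$. Repeating a block of type $j-2$ increases $\Lambda$ by one, so after $o(n)$ repetitions we may assume that $\Lambda\ge2$. Write $\Lambda=2g_1+3g_2$ with $0\le g_1\le2$ and $g_2\ge0$; then $g_1+g_2\le g$. Repeat blocks of types $j+1$, $j+2$ and $j-1$ a further $g_1$, $g_2$ and $g-g_1-g_2$ times, respectively. The word now has length $n$ and exactly $|X|$ letters $X$.

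If $j\ge2$, there are $\Omega(n^k)$ edges of type $j-2$. Otherwise some $(k-2)$-set of type $j-2$ would have a link close to a bipartite graph, and hence of radius at most $(1/2+o(1))n$. Almost all of these edges are clean. Each run of new windows of type $j-2$ spans a $k$-periodic word, and the runs have total length $o(n)$. By Lemma~\ref{lem:greedy}, we can fill them with disjoint tight paths of clean edges on unused vertices.

Every window not contained in one of the chosen paths has an allowed type, and its filled part is clean. Applying Lemma~\ref{lem:fill} to these windows gives a tight Hamilton cycle.
\end{proof}

\end{document}
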